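\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\DF}{DF}
\newcommand{\bary}{\mathrm{bar}_g}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hV}{\hat{\mathcal{V}}}
\newcommand{\hM}{\hat{\mathcal{M}}}

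\begin{document}

\title[K-polystability of spherical varieties in positive characteristic]
{K-Polystability of Fano Spherical Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Delcroix's barycenter criterion to all $\Q$-Fano spherical varieties
over an algebraically closed field of characteristic $p>0$, and we prove that
their K-polystability can be tested equivariantly. No smoothness, separability
or Frobenius splitting is assumed, and weights are allowed. The complex
criterion needs a correction. For $p\geq 5$, the sum of roots $2\rho_Q$ is
replaced by a weight $\sum p^{n_\alpha}\alpha$. In general it is replaced by the
convex hull of finitely many such weights, and several do occur for $p=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Delcroix \cite{Del20} proved that the K-stability of a complex spherical Fano
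manifold is decided by one barycenter of its moment polytope. He computed the
Futaki invariants of the equivariant special test configurations, and reached
all other test configurations through the Kähler-Ricci solitons of Datar and
Székelyhidi \cite{DS16}. Over $\mathbb{C}$, the reduction to equivariant test
configurations has since been proved algebraically for singular varieties, by Li,
Wang and Xu \cite{LWX21} for tori and by Zhuang \cite{Zhuang21} for reductive
groups. The criterion has been extended to general weights \cite{LLW}, studied
through stability thresholds \cite{Gol20,Zhe26}, and partly extended to other
polarizations \cite{Del23}.

K-stability makes sense over any algebraically closed field \cite{BHJ17}, and
its behavior modulo $p$ matters in arithmetic questions (see \cite{HO}). The
aim of this article is to determine what becomes of the criterion in positive
characteristic. Neither half of the complex proof is available there. The
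equivariant reductions use analysis, vanishing theorems or the minimal model
program, and Kodaira vanishing fails even on homogeneous Fano varieties
\cite{Tot19}. The local structure theorem for spherical varieties also fails,
and stabilizers need not be reduced. As we shall see, the complex statement
itself is false.

We need some notation. Let $k$ be algebraically closed of characteristic $p>0$,
and let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup
and a maximal torus. Let $X$ be a $\Q$-Fano variety on which $G$ acts with an
open $B$-orbit. Write $\mathcal{M}$ for its weight lattice, $\mathcal{V}$ for
its valuation cone, $\Delta^+$ for the moment polytope of $-K_X$, and
\[
\Xi=\{\mu\in\mathcal{M}_{\mathbb{R}} : \langle\mu,w\rangle\leq0
\text{ for all } w\in\mathcal{V}\}.
\]
The positive roots not orthogonal to $\Delta^+$ form the set $\Phi_{Q^u}$ of
roots of the unipotent radical of a parabolic subgroup $Q$. Their sum is
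$2\rho_Q$. Fix a central torus $T_0\subset G$ and a positive continuous function
$g$ on $\mathfrak{X}(T_0)_{\mathbb{R}}$. Let $\bary$ be the barycenter of
$\Delta^+$ for the measure
\[
g(\lambda|_{T_0})\prod_{\alpha\in\Phi_{Q^u}}\langle\lambda,\alpha^\vee\rangle\,d\lambda .
\]
Ordinary K-stability is the case $T_0=\{1\}$. The modified K-stability of
\cite{Del20} is the case of exponential $g$, once a torus of equivariant
automorphisms has been added to $G$. We call K-polystable what is called
K-stable there.

A horospherical degeneration of $X$ (Section~\ref{sec_horo}) is birationally a
torus bundle over $G/P$, where $P$ is a parabolic subgroup \emph{scheme} whose
reduced part is opposite to $Q$. The anticanonical weight of $G/P$ has the form
\[
\lambda_P=\sum_{\alpha\in\Phi_{Q^u}}p^{n_\alpha}\alpha,\qquad n_\alpha\in\mathbb{Z}_{\geq0}.
\]
Finitely many weights arise in this way, and they depend only on the open
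$G$-orbit. We denote their convex hull by $\Pi$.

\begin{thma}
Let $X$ be a $\Q$-Fano spherical variety over $k$.
\begin{enumerate}
\item $X$ is $g$-K-semistable if and only if it is $G$-equivariantly
$g$-K-semistable, if and only if $\bary\in\Pi+\Xi$.
\item $X$ is $g$-K-polystable if and only if it is $G$-equivariantly
$g$-K-polystable.
\item The point $\bary$ is in the relative interior of $\Pi+\Xi$ if and only if
$X$ is $g$-K-polystable and every $G$-invariant product valuation is induced by
a one parameter subgroup commuting with $G$.
\end{enumerate}
If $p\geq5$, then $\Pi$ is a single point.
\end{thma}

Stability is defined in Section~\ref{sec_not} by means of all divisorial
valuations. For $T_0=\{1\}$, the theorem holds equally with Donaldson's definition
by normal test configurations. Over $\mathbb{C}$ one has $\Pi=\{2\rho_Q\}$, and the
last condition in (3) is automatic. Both facts fail for an action of
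$\mathrm{SL}_2$ on $\mathbb{P}^2$ in characteristic two. In that example $X$ is
K-polystable although the barycenter is on the boundary of $\Pi+\Xi$. On the
boundary, therefore, one has to use (2) and examine the equivariant degenerations
with vanishing Futaki invariant.

The proof has two parts. The first does not involve sphericity or reductivity.

\begin{thmb}
Let a connected linear algebraic group $G$, with a central torus $T_0$, act on a
$\Q$-Fano variety $X$ over $k$. If $X$ is $G$-uniformly $g$-K-polystable, then it
is $g$-K-polystable.
\end{thmb}

The hypothesis concerns only $G$-invariant valuations
(Definition~\ref{def_stab}). The main point of the conclusion is the equality
case. Every divisorial valuation with vanishing $\beta$-invariant comes from a one
parameter subgroup, even if its graded ring is not known in advance to be
finitely generated.

To prove it, we regard a valuation as a family of lattices over $k[[t]]$ and apply
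Borel's fixed point theorem to a congruence subgroup of $G(k[[t]])$. This is a
loop version of the initial degenerations of \cite{BJ20,Gol20}. We control log
discrepancies in the limit by counting arcs, as in \cite{ELM04,Zhu17}. The count
takes place in a variant of Drinfeld's finite-dimensional model \cite{Dri02}, and
Frobenius makes the errors negligible, as in Mori's work \cite{Mor79}. In the
equality case, the Frobenius trace replaces vanishing theorems, an idea familiar
from \cite{Pat14}.

The second part is the computation of the Futaki invariants. An invariant graded
valuation on the cone over $X$ is an affine function on $\Delta^+$ with linear
part in $\mathcal{V}$.

\begin{thmc}
Let $X$ be a $\Q$-Fano spherical variety over $k$. Every $G$-invariant graded
valuation $w$ has a finitely generated graded ring, and
\[
\beta(w)=\max_{\Pi}w-w(\bary).
\]
\end{thmc}

Here we rely on the characteristic-free theories of Knop \cite{Kno91} and
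Grosshans \cite{Gro97}. We leave one point open.

\begin{question}
For $p\geq5$, is the last condition in Theorem~A(3) automatic?
\end{question}

Section~\ref{sec_not} fixes the definitions. Section~\ref{sec_arcs} contains the
dimension estimates for arcs, which are used in Section~\ref{sec_deg} to compare
any valuation with an invariant one. Theorem~B is proved in
Section~\ref{sec_rigid} and Theorem~C in Section~\ref{sec_spher}.
Section~\ref{sec_crit} gives the proof of Theorem~A and examples.

\section{Notations}
\label{sec_not}

Algebraic groups are smooth, unless they are called group schemes. A
\emph{$\Q$-Fano variety} is a normal projective variety $X$ of dimension
$n\geq1$, with $-K_X$ ample and $\Q$-Cartier, such that every divisor over $X$
has positive log discrepancy. Put
\[
R=\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(X,-mK_X),\qquad Z=\Spec R,\qquad d=n+1 .
\]
Outside codimension two, the normal variety $Z$ is the canonical bundle of
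$X_{\mathrm{reg}}$ minus its zero section. The differential of the tautological
$n$-form is a generator $\Omega$ of $\omega_Z$. It has degree one and is fixed by
$\Aut(X)$. If $G$ acts on $X$, then $\hat G=G\times\Gm$ acts on $Z$.

\subsection{Valuations}

Unless stated otherwise, a \emph{valuation} is $v=c\ord_E$ on $k(Z)$, where
$c\in\Q_{\geq0}$ and $E$ is a prime divisor on a normal variety birational to $Z$.
Its log discrepancy is $A(v)=c(1+\ord_E\Omega)$. We write $v\geq0$ if $v$ is
non-negative on $R$. We call $v$ \emph{graded} if it is $\Gm$-invariant. In that
case $v=v_X+bm$ on $R_m$, with $v_X$ divisorial or trivial on $X$ and $b\in\Q$, and
$A(v)=A_X(v_X)+b$. Changing $b$ is called a \emph{shift}.

A \emph{product valuation} is the lowest weight for a rational one parameter
subgroup of graded automorphisms of $R$. Its log discrepancy is the weight of
$\Omega$.

\begin{lem}\label{lem_av}
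Let a connected linear algebraic group $H$ act on $Z$, with $\Omega$
semi-invariant. For any valuation $v$, the formula $\bar v(f)=\min_{h\in H}v(hf)$
on $R$ defines an invariant valuation, and $A(\bar v)\leq A(v)$.
\end{lem}

\begin{proof}
Write $v=c\ord_E$. Transport $c\ord_{H\times E}$ by the automorphism
$(h,z)\mapsto(h,hz)$ of $H\times Z$. The resulting valuation $\tilde v$ has log
discrepancy $A(v)$, is trivial on $k(H)$, and restricts to $\bar v$. By Abhyankar's
inequality, $\bar v=c'\ord_{E'}$ for a smooth divisor $E'$ on a smooth model $Z'$.
Now $\tilde v$ has a center on $H\times Z'$, and the pair $(H\times Z',H\times E')$
is log canonical. This gives the inequality.
\end{proof}

It follows that
\begin{equation}\label{eq_can}
A(v)\geq1\quad\text{for every non-trivial integer-valued } v\geq0 .
\end{equation}
Indeed, take $H=\Gm$. If $\bar v$ is non-trivial, then $A(\bar v)>0$ by the
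hypothesis on $X$. Otherwise the center of $v$ meets $Z_{\mathrm{reg}}$. In both
cases the integer $A(v)$ is positive.

\subsection{K-stability}

We regard a decreasing filtration of a finite-dimensional space $V$ as a function
$\chi$ on $V$, with $\chi(0)=\infty$. Its \emph{total weight} $W(\chi;V)$ is the
sum of its values on an adapted basis. Let $R_{m,u}$ be the $T_0$-weight spaces of
$R_m$. For a $T_0$-invariant graded valuation $v$ and large $m$, put
\[
S_m(v)=\frac{\sum_u g(u/m)\,W(v;R_{m,u})}{m\sum_u g(u/m)\dim R_{m,u}} .
\]

\begin{lem}\label{lem_S}
The limit $S(v)=\lim S_m(v)$ exists. There is a sequence $\epsilon_m\to0$ such
that $S_m(v)\leq(1+\epsilon_m)S(v)$ for all such $v$ with $v\geq0$.
\end{lem}

\begin{proof}
This is the argument of \cite{BC11} and \cite[Section 2]{BJ20}, which does not
depend on the characteristic. Form the Okounkov body of $R$ for a valuation of
maximal rank that records the $T_0\times\Gm$-weight. Then $g$ becomes a continuous
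function on it, and $S_m(v)$ tends to the $g$-mean of the concave transform
$\varphi$ of $v$. Moreover $S_m(v)$ is at most the $g$-mean of $\varphi$ over the
points of level $m$ of the value semigroup. These points equidistribute. The
non-negative concave functions of mean one are uniformly bounded, and they are
equicontinuous on compact subsets of the interior. This gives the uniform bound.
\end{proof}

Following Fujita and Li \cite{Fuj19,Li17}, set $\beta(v)=A(v)-S(v)$. It is
unchanged by shifts. For graded valuations, let $\|v-v'\|$ be the supremum of
$|v(f)-v'(f)|/m$ over $m>0$ and $0\neq f\in R_m$.

\begin{defn}\label{def_stab}
The variety $X$ is \emph{$g$-K-semistable} if $\beta(v)\geq0$ for every
$T_0$-invariant graded valuation. It is \emph{$g$-K-polystable} if, in addition,
equality holds only for product valuations. The \emph{$G$-equivariant} notions are
obtained by testing only $G$-invariant valuations.

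It is \emph{$G$-uniformly $g$-K-polystable} if there is $c>0$ with the following
property. For every $G$-invariant graded valuation $w$, there is a $G$-invariant
product valuation $\xi$ with $\beta(\xi)=0$ and $\beta(w)\geq c\|w-\xi\|$.
\end{defn}

If $v$ is integer-valued and $\gr_vR$ is finitely generated, the Rees algebra of
$v$ defines a normal test configuration with integral central fiber. After the
shift that makes $A(v)=0$, the formula for $\beta(v)$ is the weight formula for the
modified Futaki invariant in \cite[Section 5.2]{Del20}, up to normalization.

\begin{prop}\label{prop_DF}
Assume $T_0=\{1\}$.
\begin{enumerate}
\item If $\gr_vR$ is finitely generated, then for sufficiently divisible $m$,
\[
S_m(v)=S(v)-\beta(v)/2m+O(m^{-2}).
\]
\item K-semistability and K-polystability in the above sense imply the same
properties for all normal ample test configurations.
\end{enumerate}
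\end{prop}

\begin{proof}
We use the following facts from \cite[Sections 3--7]{BHJ17}, valid in every
characteristic. The components of the central fiber of a normal ample test
configuration define graded valuations $v_i$. In sufficiently divisible degrees, its
filtration is the integer part of $\chi=\min_iv_i$. The Donaldson-Futaki invariant
is the coefficient of $-1/2m$ in $S_m$. The intersection formula reads
\[
\DF\geq\sum_ic_iA(v_i)-S(\chi)=\sum_ic_i\beta(v_i)+\sum_ic_i\bigl(S(v_i)-S(\chi)\bigr),
\]
where $c_i>0$ and $\sum c_i=1$, with equality exactly when the central fiber is
reduced. This proves (1) and the semistable case of (2).

If $X$ is K-polystable and $\DF=0$, then the central fiber is reduced, each $v_i$
is a product valuation, and $S(v_i)=S(\chi)$. Suppose that $v_i(f)>\chi(f)$ for
some homogeneous $f$. Take $a$ large and $b$ of size $\eta a$, with $\eta>0$ small.
Then $v_i-\chi\geq ca$ on the non-zero elements of $f^aR_b$, and this space has
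dimension at least $ca^n$, for some $c>0$. A basis adapted to both filtrations
must then contain at least $ca^n$ vectors with $v_i-\chi\geq ca$. So
$S(v_i)>S(\chi)$, a contradiction. Thus $\chi=v_i$, and the test configuration is
a product.
\end{proof}

\section{Dimension of spaces of arcs}
\label{sec_arcs}

\subsection{A finite-dimensional model}

Choose a finite separable morphism $x=(x_1,\dots,x_d):Z\to\mathbb{A}^d$, and
$y\in R$ generating $k(Z)$ over $k(x)$. Let $F(x,y)$ be the minimal polynomial of
$y$. Put $J=\partial F/\partial y$, and write
$dx_1\wedge\dots\wedge dx_d=\delta\Omega$. The dualizing module of the hypersurface
$k[x,y]$ is generated by $\delta\Omega/J$ and contains $R\Omega$. Hence
\begin{equation}\label{eq_cond}
J=\delta\delta'\ \text{ with }\delta'\in R,\qquad JR\subset k[x,y].
\end{equation}
An \emph{arc} over a field $\kappa\supset k$ is a homomorphism
$\gamma:R\to\kappa[[t]]$. It is \emph{non-degenerate} if $\gamma(J)\neq0$. Such
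arcs correspond to the solutions of $F=0$ in $\kappa[[t]]$ with $J\neq0$.

For a reduced quasi-projective curve $\Gamma$, let $\cD(\Gamma)$ be the scheme of
triples $(D,x,y)$, where $D$ is an effective Cartier divisor on $\Gamma$,
$x\in\mathcal{O}_{3D}^d$, $y\in\mathcal{O}_{2D}$, and
\[
J(x,y)\text{ generates the ideal of $D$ in }\mathcal{O}_{2D},\qquad
F(x,y)=0\text{ in }\mathcal{O}_{3D}.
\]
By the first condition, the second does not depend on the lift of $y$. This is a
variant of the model in \cite{Dri02}. The scheme is of finite type in each degree
of $D$, and it is defined in the same way for flat families of curves. For
$\Gamma=\mathbb{A}^1$ and $N\geq0$, we define $\cD^N$ by replacing $3D$ and $2D$
with $3D+N[0]$ and $2D+N[0]$.

Let $z$ be a geometric point supported in the smooth locus of the curve. By
Hensel's lemma, at each point $o$ of $D+N[0]$ it is the truncation of an arc
$\gamma_o$, and $\ord\gamma_o(J)$ is the multiplicity of $D$ at $o$. The higher
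coefficients of $\gamma_o(x)$ can be chosen freely. We call these truncations the
\emph{local components} of $z$. The \emph{expected dimension} at $z$ is
\[
\ex(z)=d(3\deg D+N)-\sum_o\ord\gamma_o(\delta).
\]

Infinitesimal deformations of $z$ split along the points $o$, and depend only on the
completed local rings of the curve. So the dimension at $z$ is the sum of the
dimensions at its local components. On $\mathbb{A}^1$, the Chinese remainder theorem
glues points with disjoint supports, and this gluing is a quasi-finite morphism.

\begin{lem}\label{lem_eval}
The value of $f\in R$ on $D+N[0]$ is well defined and varies regularly on
$\cD^N_{\mathrm{red}}$. The function $\ex$ is locally constant on $\cD^N$.
\end{lem}

\begin{proof}
By \eqref{eq_cond}, $Jf$ is a polynomial in $x,y$, so it gives a section of
$\mathcal{O}_{2D+N[0]}$. It vanishes on $D$ at every geometric point, hence on the
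reduced scheme. Dividing by $J$ gives the value of $f$. The lengths of
$\mathcal{O}_D/(\delta)$ and $\mathcal{O}_D/(\delta')$ are therefore upper
semicontinuous. Their sum is $\deg D$, so both are locally constant. The first is
$\sum_o\ord\gamma_o(\delta)$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{lem}\label{lem_upper}
Let $\mathcal{C}\subset\cD^N$ be irreducible and closed. If $N=0$, then
$\dim\mathcal{C}\leq\ex$. If $N>0$, there is a valuation $w\geq0$ such that
\[
\dim\mathcal{C}\leq\ex-A(w),
\]
and such that $w(f)\geq i$ whenever $i\leq N$ and $f\equiv0\bmod t^i$ on all of
$\mathcal{C}$.
\end{lem}

\begin{proof}
First let $C$ be an irreducible variety of local components at a fixed point, with
$x$ given modulo $t^r$. Its projection to the jets of $x$ is quasi-finite. Extend
the generic point of $C$ to an arc $\gamma$, taking independent variables as the
higher coefficients of $x$. Put $w=\ord\circ\gamma$. By \cite[Theorem A]{Zhu17},
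the order of vanishing along an irreducible cylinder of arcs of a smooth variety is
divisorial or trivial. This applies to $w|_{k(x)}$, so $w=j\ord_E$ with
$j\in\mathbb{Z}_{\geq0}$. We claim that
\begin{equation}\label{eq_local}
\dim C\leq dr-w(\delta)-A(w).
\end{equation}

This is clear if $j=0$. Otherwise take a smooth model with étale coordinates $u$,
such that $E=\{u_1=0\}$ and $\det(\partial x/\partial u)$ is a unit times $u_1^c$.
Then $j+jc=A(w)+w(\delta)$. For large $r'$, the jets modulo $t^{r'}$ with
$\ord u_1=j$ form a variety of dimension $dr'-j$. Adding to $u$ an element of
$t^{r'}(\partial x/\partial u)^{-1}\kappa[[t]]^d$ does not change $x$ modulo
$t^{r'}$. So the map to the jets of $x$ has fibers of dimension at least $jc$, and
its image has dimension at most $dr'-j-jc$. This image contains the jet of
$\gamma(x)$, of transcendence degree $\dim C+d(r'-r)$. This proves
\eqref{eq_local}.

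Now let the general point of $\mathcal{C}$ have $s$ points in its support, not
counting the origin if $N>0$. Order them on a generically finite cover. Their
positions contribute at most $s$ to the dimension. At each of them $w(J)>0$, so
$A(w)\geq1$ by \eqref{eq_can}. Summing \eqref{eq_local} gives the lemma, with $w$
the valuation obtained at the origin.
\end{proof}

\begin{lem}\label{lem_lower}
Let $\pi:\tilde Z\to Z$ be a birational morphism from a smooth affine variety.
Assume that $\operatorname{div}(\pi^*\Omega)=(a-1)E$, with $E$ smooth or empty. Let
$\theta$ be an automorphism of $Z$ over $\kappa[t]_{(t)}$ that multiplies $\Omega$
by a unit, with $\kappa$ algebraically closed. Let $\tilde\gamma$ be an arc of
$\tilde Z$ with contact order $j$ along $E$, whose image $\gamma$ under
$\theta\pi$ is non-degenerate. Assume that $N>j$ or $N=j=0$.

Then the truncation of $\gamma$ lies on an irreducible closed subvariety of
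$\cD^N_\kappa$ of dimension at least $\ex-ja$, whose general point agrees modulo
$t^N$ with the image of an arc of contact order $j$.
\end{lem}

\begin{proof}
Let $e=\ord\gamma(J)$ and $r=3e+N$. The pairs consisting of a divisor $D$ of degree
$e$ and a morphism $3D+N[0]\to\tilde Z$ form a smooth variety of dimension $e+dr$.
Impose contact order at least $j$ at the origin, and the vanishing of
$J\circ\theta\pi$ on $D$. These are $j+e$ equations. Near $(e[0],\tilde\gamma)$,
their zero scheme has dimension at least $dr-j$ and maps to $\cD^N$.

The tangent space to the fiber at this point lies in the kernel, modulo $t^r$, of
the Jacobian matrix of $x\circ\theta\pi$. The dimension of this kernel is at most
the order of the determinant, which is $\ord\gamma(\delta)+j(a-1)$. Take the closure
of the image of a component through our point.
\end{proof}

\subsection{The effect of Frobenius}

For a non-degenerate arc $\gamma$ with truncation $z\in\cD^0$, define its
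\emph{defect} by $\ell(\gamma)=\ex(z)-\dim_z\cD^0$. By Lemma~\ref{lem_upper}, it is
non-negative. By Lemma~\ref{lem_lower} with $E$ empty, it vanishes for arcs in
$Z_{\mathrm{reg}}$.

\begin{prop}\label{prop_frob}
Let $\gamma$ be a non-degenerate arc over an algebraically closed field
$\kappa\supset k$. Then $\ell(\gamma(t^q))$ is bounded as $q$ runs over the powers
of $p$.
\end{prop}

\begin{proof}
We work over $\kappa$. Only the truncation of $\gamma$ matters, so we may take
$\gamma(x)$ polynomial. Then $\gamma$ is the germ at a point $o$ of a morphism from
a smooth affine curve $\Gamma_1$ to $Z$.

Cut $Z\times\Gamma_1$ by $d-1$ general elements of the ideal of the graph. The
result is a surface that is smooth at the generic point of the graph. Since
$Z_{\mathrm{sing}}$ has codimension at least two, only finitely many of its points
lie over $Z_{\mathrm{sing}}$. Let $\Sigma$ be the normalization of the component
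containing the graph. It contains $\Gamma_1$ as a closed curve.

Choose $\varepsilon$ general in a finite-dimensional space of generators of the ideal
of $\Gamma_1\subset\Sigma$ that separates $1$-jets outside $\Gamma_1$. Then
$\varepsilon$ has finitely many critical points, and $\{\varepsilon=J=0\}$ is finite.
After shrinking $\Sigma$ around $o$, the map $\varepsilon:\Sigma\to\mathbb{A}^1$ is
flat and smooth outside $o$, and $\Sigma\setminus\{o\}$ maps into $Z_{\mathrm{reg}}$.
The fiber $\Gamma_0=\{\varepsilon=0\}$ is reduced, because $\Sigma$ is Cohen-Macaulay.
Let $\tilde\Gamma_0$ be its normalization, let
$b=\dim\mathcal{O}_{\tilde\Gamma_0}/\mathcal{O}_{\Gamma_0}$, and let $\gamma_i$ be the
arcs given by its branches at $o$. One of them is $\gamma$.

The rings $\hat{\mathcal{O}}_{\Sigma,o}/(J)$ and
$\hat{\mathcal{O}}_{\Sigma,o}/(\delta)$ are free over $\kappa[[\varepsilon]]$, of ranks
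$e=\sum\ord\gamma_i(J)$ and $e'=\sum\ord\gamma_i(\delta)$. The first defines a
$\kappa[[\varepsilon]]$-point of $\cD(\Sigma/\mathbb{A}^1)$. At its generic point all
local components are arcs of $Z_{\mathrm{reg}}$, so the fiber has dimension $3de-e'$
there. By semicontinuity of fiber dimension, $\cD(\Gamma_0)$ has dimension at least
$3de-e'$ at the closed point.

Consider the pull-back $\cD(\Gamma_0)\to\cD(\tilde\Gamma_0)$. For a non-zero-divisor
$f$, the snake lemma shows that
$\mathcal{O}_{\Gamma_0}/(f)\to\mathcal{O}_{\tilde\Gamma_0}/(f)$ has a kernel of
dimension at most $b$. Apply this to the first order deformations of $D$, of the
$x_i$ and of $y$. The fiber through our point thus has dimension at most $(d+2)b$,
and therefore
\[
\sum_i\ell(\gamma_i)\leq(d+2)b .
\]

Now repeat the last two paragraphs with $\mathcal{O}(\Sigma)^{1/q}$ and
$\varepsilon^{1/q}$ in place of $\mathcal{O}(\Sigma)$ and $\varepsilon$. The new pair
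is abstractly isomorphic to the old one, so $b$ does not change. The branches become
the arcs $\gamma_i(t^q)$. As all defects are non-negative,
$\ell(\gamma(t^q))\leq(d+2)b$.
\end{proof}

\section{Degeneration to an invariant valuation}
\label{sec_deg}

In this section and the next, $G$ is any connected linear algebraic group acting on
$X$. Let $\mathcal{G}$ be the kernel of $G(k[[t]])\to G(k)$. An integral filtration
$\chi$ of a space $V$ defines a lattice
\[
\Lambda(\chi)=\sum_{f\neq0}t^{-\chi(f)}f\,k[[t]]\subset V((t)).
\]
These are exactly the lattices fixed by the \emph{rotations} $t\mapsto ut$,
$u\in k^*$. Closures of bounded families of lattices are taken in the projective
variety of lattices between two fixed ones.

\begin{prop}\label{prop_sym}
There is a constant $C$, depending only on $X$ and $G$, with the following property.
Let $v\geq0$ be an integer-valued graded valuation, let $M\geq1$, and let $\Lambda$
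be the family of lattices $\Lambda(v|_{R_m})$, $1\leq m\leq M$. Then the closure of
$\mathcal{G}\cdot\Lambda$ contains a point $\Lambda(\chi)$, and there is a
$G$-invariant graded valuation $w\geq0$, such that
\[
A(w)\leq A(v)+1,\qquad \chi\leq w+Cm\ \text{ on }R_m\quad(1\leq m\leq M).
\]
For every $G$-submodule $V\subset R_m$ with $m\leq M$, we then have
\begin{equation}\label{eq_W}
W(v;V)\leq W(w;V)+Cm\dim V .
\end{equation}
\end{prop}

\begin{proof}
The variety $G$ is rational. Choose a birational map
$\psi:\mathbb{A}^s\dashrightarrow G$ that is an isomorphism near $0$, with
$\psi(0)=1$. Since $R$ is finitely generated, there are an integer $C\geq1$ and a
polynomial $P$ with $P(0)=1$ such that, for every $m$,
\[
P(a)^m\,\psi(a)|_{R_m}=\sum_{|\alpha|\leq Cm}a^\alpha\psi_{m,\alpha},\qquad
\psi_{m,\alpha}\in\operatorname{End}(R_m).
\]
Write $v=j\ord_E$, with $E\subset\tilde Z$ as in Lemma~\ref{lem_lower}. We may assume
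$j>0$. Let $\gamma$ be an arc of $Z$ over $k$ that lifts to $\tilde Z$ with contact
order $j$, and that kills no non-zero homogeneous component of $J$. Fix $c$ so large
that $\Lambda_m\subset t^{-c}R_m[[t]]$ for $m\leq M$, and that the arc $\gamma_0$ given
on $R_m$ by $t^{cCm}\gamma$ is non-degenerate.

\emph{Step 1: the fixed point.}
The group $\mathcal{G}$ acts on $\mathcal{Y}=\overline{\mathcal{G}\cdot\Lambda}$ through
its reduction modulo $t^c$, which is a connected unipotent group. Rotations normalize
$\mathcal{G}$ and fix $\Lambda$. By Borel's theorem, $\mathcal{Y}$ contains a point fixed
by both groups, and this point has the form $\Lambda(\chi)$. It is stable under
$\psi(ta)$ for all $a\in k^s$, hence under each $t^{|\alpha|}\psi_{m,\alpha}$. Therefore
\begin{equation}\label{eq_almost}
\chi(hf)\geq\chi(f)-Cm\qquad(h\in G,\ f\in R_m,\ m\leq M).
\end{equation}

\emph{Step 2: the incidence variety.}
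Let $q$ be a power of $p$ and put $t=\tau^q$. We use $\cD^N$ on the $\tau$-line, with
$N>q\max(c,j)$. Let $\mathcal{I}\subset\mathcal{Y}\times\cD^N$ be the set of pairs $(L,z)$
such that the local component of $z$ at the origin maps every $L_m$ into power series
without pole. It is closed by Lemma~\ref{lem_eval}. It contains
$\mathcal{Y}\times\{z_0\}$, where $z_0$ is the truncation of $\gamma_0(\tau^q)$. We
claim that for all $L\in\mathcal{Y}$,
\begin{equation}\label{eq_inc}
\dim_{z_0}\mathcal{I}_L\geq\ex(z_0)-qA(v)-C',
\end{equation}
with $C'$ independent of $q$.

By semicontinuity, it suffices to treat the generic point $L=\psi(a)^{-1}\Lambda$. Here
$a(t)$ is the generic $s$-tuple of polynomials of degree less than $c$ with $a(0)=0$,
defined over a field $k_1$. Let $\theta_\varepsilon$ be the algebra endomorphism given on
$R_m$ by
\[
\theta_\varepsilon=\sum_{|\alpha|\leq Cm}(\varepsilon a)^\alpha
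(\varepsilon+t^c)^{Cm-|\alpha|}\psi_{m,\alpha}.
\]
It is polynomial in $(\varepsilon,t)$, and $\theta_0=t^{cCm}$ on $R_m$. Over
$k_1(\varepsilon)[t]_{(t)}$ it is a point of $\hat G$. Its $G$-component is
$\psi(\varepsilon a/(\varepsilon+t^c))$, which is congruent to $\psi(a)$ modulo $t^c$.
Hence $\theta_\varepsilon L=\Lambda$.

The homomorphism $\gamma\circ\theta_\varepsilon:R\to k_1[[\varepsilon,t]]$ deforms
$\gamma_0$. Let $D(t)$ be the Weierstrass polynomial of the image of $J$. Truncation along
$D(\tau^q)$ gives a $k_1[[\varepsilon]]$-point of $\cD^N$. Its closed point is $z_0$. Let
$z_1$ be its geometric generic point.

Let $t_i$ be the non-zero roots of $D(t)$, and let $\gamma_i$ be the expansions of
$\gamma\circ\theta_\varepsilon$ at these roots. They do not depend on $q$. Since
$t-t_i=(\tau-t_i^{1/q})^q$, the local components of $z_1$ away from the origin are the
Frobenius pull-backs of the $\gamma_i$. By Proposition~\ref{prop_frob}, the sum of their
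defects is at most a constant $C'$.

At the origin, apply Lemma~\ref{lem_lower} with contact order $qj$. It gives a subvariety
of dimension at least $\ex-qA(v)$. Every arc of contact order $qj$ maps $\Lambda$ into
power series without pole, and $\theta_\varepsilon L=\Lambda$. So this subvariety lies in
$\mathcal{I}_L$. Gluing it to the components away from the origin gives the bound
\eqref{eq_inc} at $z_1$. The bound then holds at $z_0$, which is a specialization of $z_1$.

\emph{Step 3: the invariant valuation.}
Apply Lemma~\ref{lem_upper} to a component of maximal dimension of
$\mathcal{I}_{\Lambda(\chi)}$ through $z_0$, and divide the resulting valuation by $q$. We
get $w'\geq0$ with $w'\geq\chi$ in degrees at most $M$ and $A(w')\leq A(v)+C'/q$. Take
$q\geq C'$, and let $w$ be the average of $w'$ under $\hat G$ given by Lemma~\ref{lem_av}.
By \eqref{eq_almost}, it has the required properties.

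Finally, the dimension of $(L_m\cap V((t)))/V[[t]]$ is upper semicontinuous in $L$, and
equals $W(v;V)$ on $\mathcal{G}\cdot\Lambda$. So $W(v;V)\leq W(\chi;V)$, which gives
\eqref{eq_W}.
\end{proof}

\section{Valuations with vanishing $\beta$-invariant}
\label{sec_rigid}

\subsection{The Frobenius trace}

Define $\Tr:R\to R$ by requiring that the Cartier operator send $f\Omega$ to
$\Tr(f)\Omega$. It is additive and satisfies $\Tr(r^pf)=r\Tr(f)$. It maps
$R_{p(m+1)-1}$ to $R_m$ and kills the other degrees. The Cartier operator preserves top
forms with a logarithmic pole along a smooth divisor. Hence
\begin{equation}\label{eq_tr}
v(\Tr f)\geq v(f)/p\qquad\text{if }A(v)=0 .
\end{equation}
Extend $\Tr$ by $\Tr(t^if)=t^{i/p}\Tr(f)$. This is the trace over the perfect closure of
$k((t))$, so it commutes with all $k((t))$-linear automorphisms that fix $\Omega$.

Let $\mathfrak{n}\subset R$ be the ideal generated by all
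$df_1\wedge\dots\wedge df_d/\Omega$ with $f_i\in R$. Homogeneous $f_i$ of positive degree
suffice. Let $I$ be the part of positive degree of $\sum_{i\geq0}\Tr^i(\mathfrak{n})$. It is
a non-zero homogeneous ideal, stable under all graded automorphisms, and
$\Tr(I_{p(m+1)-1})\subset I_m$ for $m\geq1$.

\subsection{Proof of Theorem B}

Let $v$ be a $T_0$-invariant graded valuation. After shifting and scaling, we may assume
that $v\geq0$ and that $v$ is integer-valued. Below, $o(1)$ and $o(j)$ refer to
$j\to\infty$ with the degrees fixed.

\subsubsection{Approximation by product valuations}

Apply Proposition~\ref{prop_sym} to $jv$ with $M=j$, and call $w_j$ the invariant valuation
obtained. The spaces $R_{m,u}$ are $G$-submodules. So \eqref{eq_W}, Lemma~\ref{lem_S} and
the hypothesis give
\[
jS_j(v)\leq(1+\epsilon_j)S(w_j)+C,\qquad S(w_j)\leq A(w_j)\leq jA(v)+1 .
\]
Hence $\beta(v)\geq0$. From now on we assume $\beta(v)=0$, and we must show that $v$ is a
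product valuation.

The same inequalities give $\beta(w_j)=o(j)$ and $S(w_j)=jA(v)+o(j)$. By hypothesis there
are product valuations $\xi_j$ with $\|w_j-\xi_j\|=o(j)$ and
$A(\xi_j)=S(\xi_j)=jA(v)+o(j)$. The maximal tori of graded automorphisms are conjugate, so
rounding $\xi_j$ to an integral one parameter subgroup changes it by a bounded amount. After
this and a shift, $\xi_j$ comes from a $\mathbb{Z}$-grading, and
\[
\|w_j-\xi_j\|=o(j),\qquad A(\xi_j)=jA(v).
\]
The invariance of $\xi_j$ will not be used.

We claim that there are numbers $b_m\geq0$ with $b_m/m^{n+1}\to0$ and
\begin{equation}\label{eq_bm}
W(\xi_j;I_m)/j-W(v;I_m)\leq b_m+o(1).
\end{equation}
We may replace $\xi_j$ by $w_j$ here. By \eqref{eq_W}, each difference
$W(w_j;R_{m,u})/j-W(v;R_{m,u})$ is at least $-o(1)$. By Lemma~\ref{lem_S},
\[
S_m(w_j)/j-S_m(v)\leq(1+\epsilon_m)S(v)-S_m(v)+o(1).
\]
Since $g$ is bounded above and below on the weights that occur, the claim holds with $R_m$
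in place of $I_m$. It remains to note that $W(w_j;I_m)\leq W(w_j;R_m)$, and that
$W(v;I_m)\geq W(v;R_m)-O(m^n)$ because $\dim R_m/I_m=O(m^{n-1})$.

\subsubsection{Untwisting}

Let $\theta_j(t)$ multiply the elements of $\xi_j$-weight $i$ by $t^i$. Let $\mathcal{Y}_j$
be the closure of the set of families of lattices
\[
\bigl(\theta_j(ut)\,h\,\Lambda(jv|_{I_m})\bigr)_{1\leq m\leq j},\qquad
u\in k^*,\ h\in\mathcal{G}.
\]
It is stable under rotations. By properness, the limit point in Proposition~\ref{prop_sym}
contains a limit of $\mathcal{G}$-translates of the lattices $\Lambda(jv|_{I_m})$. Applying
$\theta_j$, we find a point of $\mathcal{Y}_j$ whose $m$-th lattice lies in
$t^{-o(j)m}I_m[[t]]$. Its limit under rotations has the same property. We write this limit as
$\Lambda(j\chi_j)$, for a filtration $\chi_j$ of $I_{\leq j}$ with values in
$\frac1j\mathbb{Z}$. Then:
\begin{enumerate}
\item[(a)] $\chi_j\leq o(1)$ on $I_m\setminus\{0\}$, and $W(\chi_j;I_m)\geq-b_m-o(1)$;
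\item[(b)] $\chi_j(ff')\geq\chi_j(f)+\chi_j(f')$;
\item[(c)] $\chi_j(\Tr f)\geq\chi_j(f)/p$.
\end{enumerate}
For (a), the index of the lattices is constant on $\mathcal{Y}_j$, and we use \eqref{eq_bm}.
Properties (b) and (c) express closed conditions on lattices, so it suffices to check them on
the translates. This is clear for (b). For (c), shift both $jv$ and $\xi_j$ by $-jA(v)$, which
does not change the translates. Then \eqref{eq_tr} applies to $jv$, and both $\theta_j$ and
$\mathcal{G}$ fix $\Omega$.

\subsubsection{The filtrations $\chi_j$ tend to zero}

We prove that $\chi_j\to0$ uniformly on $I_m\setminus\{0\}$, for each $m$. Let
$x_1,\dots,x_d\in R$ now be homogeneous of positive degree, with
$\delta=dx_1\wedge\dots\wedge dx_d/\Omega\neq0$. Let $s=r\delta\neq0$ be homogeneous of degree
$m\geq1$. Iterated traces of such elements span $I$. By (a) and (c), it is enough to show that
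$\liminf\chi_j(s)\geq0$.

The $x_i$ are algebraically independent. Since $\delta$ is algebraic over $k[x]$, the ideal
$I\cap k[x]$ is non-zero. So there is $c_0>0$ such that, for every large $q=p^i$, some degree
$a\in[q/3,q/2]$ satisfies $\dim(I\cap k[x])_a\geq c_0q^n$. Put $a'=q(m+1)-1-a$.

Fix $\eta>0$. Let $V\subset I_a$ and $V'\subset I_{a'}$ be the subspaces where
$\chi_j\geq-\eta q$. By (a), the sum of their codimensions is at most
$(b_a+b_{a'}+o(1))/\eta q$. Fix $q$ so large that this is less than $c_0q^n$ for all large $j$.
We claim that $s\in\Tr^i(VV')$ for these $j$.

Suppose not. Choose a linear form $\phi$ on $I_m$ that vanishes on the subspace $\Tr^i(VV')$,
with $\phi(s)=1$. The bilinear form
\[
(f,f')\longmapsto\phi(\Tr^i(ff'))^q\quad\text{on }I_a\times I_{a'}
\]
vanishes on $V\times V'$, so its rank is less than $c_0q^n$. Let $0\neq f\in(I\cap k[x])_a$.
All exponents in $f$ are less than $q$. Choose a monomial $x^\alpha$ of $f$, and put
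\[
f'=r^q\delta\prod_lx_l^{\,q-1-\alpha_l}.
\]
Since $\deg\delta=\sum\deg x_l-1$, we have $f'\in I_{a'}$. The $i$-th iterate of the Cartier
operator sends $(x_1\cdots x_d)^{q-1}dx$ to $dx$. It kills $x^\mu dx$ unless all $\mu_l$ are
congruent to $-1$ modulo $q$. So $\Tr^i(ff')$ is a non-zero multiple of $s$. The rank is
therefore at least $c_0q^n$, a contradiction.

By (b) and (c), the claim gives $\chi_j(s)\geq-2\eta$ for large $j$, as required.

\subsubsection{Conclusion}

Fix $M$. The group $H=\prod_{m\leq M}\mathrm{GL}(I_m)$ acts on the vector space of graded
multiplications on $I_{\leq M}$. Let $\mu$ be the multiplication of $I$. Let $\mu_0$ be that of
$\gr_vI$, transported by a basis adapted to $v$. Then $\mu_0\in\overline{H\mu}$. We show that
also $\mu\in\overline{H\mu_0}$.

Let $\mathcal{P}$ be a finite-dimensional $H$-stable space of equations for $\overline{H\mu_0}$.
A multiplicative family of lattices has structure constants in $k[[t]]$, defined up to
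$H(k[[t]])$. Consider the condition that $\mathcal{P}$ vanish on these constants modulo $t^j$.
It is closed, and it is invariant under algebra automorphisms. It holds for $\Lambda(jv|_I)$,
whose constants are congruent to $\mu_0$ modulo $t^j$. So it holds for $\Lambda(j\chi_j)$.

The constants of $\Lambda(j\chi_j)$ are $\lambda_j(t)\mu$, for a one parameter subgroup
$\lambda_j$ of $H$ whose weights are $o(j)$, by the previous step. If $P\in\mathcal{P}$ is a
$\lambda_j$-eigenvector, then $t^{o(j)}P(\mu)\equiv0\bmod t^j$. For large $j$ this forces
$P(\mu)=0$. Thus $\mu\in\overline{H\mu_0}$, and the two orbits coincide.

So the algebras $I$ and $\gr_vI$ are isomorphic up to degree $M$, for every $M$. The sets of
isomorphisms are torsors under algebraic groups. Their images at a fixed level are cosets of
closed subgroups, so they stabilize, and the inverse limit is non-empty. Hence
$\gr_vI\simeq I$.

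Now $\gr_vI$ is a non-zero ideal of the domain $\gr_vR$. Thus $\gr_vR$ embeds, as a graded ring,
in $\{f\in k(Z):fI\subset I\}$, which is $R$ by normality. The Hilbert functions agree, so
$\gr_vR\simeq R$.

Finally we use \cite[Theorem 3.3]{BMRT13}. It states that if a reductive group acts on an affine
variety, and $\lim_{t\to0}\lambda(t)z$ exists and is conjugate to $z$, then it is conjugate to $z$
under the unipotent radical of the parabolic subgroup of $\lambda$. Apply this to the
multiplication of $R_{\leq M}$, with $M$ at least the degrees of the generators and relations of
$R$, and with $\lambda$ splitting the filtration $v$. A conjugate of $\lambda$ then fixes the
multiplication and splits the same filtration. It extends to a grading of $R$. Since $\gr_vR$ is
generated in degrees at most $M$, this grading induces $v$. This proves Theorem~B. \qed

\section{Invariant valuations of spherical varieties}
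\label{sec_spher}

From now on $G$ is reductive, $X$ is spherical, and $U$ is the unipotent radical of $B$. The cone
$Z$ is spherical under $\hat G$. Let $\hM$ be its weight lattice. The algebra $R^U$ is multiplicity
free, and its weights are the points of $\hM$ in the cone over $\Delta^+\times\{1\}$.

By \cite{Kno91}, which allows inseparable orbit maps, an invariant valuation is determined by its
values on $B$-eigenfunctions. The invariant $\Q$-valued valuations are divisorial or trivial. They
are the rational points of a rational polyhedral cone $\hV$ of full dimension, which contains the
image of the antidominant chamber. We view $\hV$ as the cone of affine functions on the affine span
of $\Delta^+$ with linear part in the real cone spanned by $\mathcal{V}$.

We use the following results of Grosshans \cite[Sections 14--16]{Gro97} on commutative algebras
$\mathcal{A}$ with a rational action of a connected reductive group.
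\begin{enumerate}
\item[(G1)] $\mathcal{A}$ is finitely generated if and only if $\mathcal{A}^U$ is.
\item[(G2)] If $\mathcal{A}\to\mathcal{A}'$ is an equivariant surjection, every $B$-eigenvector of
$\mathcal{A}'$ has a power in the image of $\mathcal{A}^U$.
\item[(G3)] $\mathcal{A}$ is integral over the subalgebra generated by $G\cdot\mathcal{A}^U$.
\item[(G4)] The graded algebra of $\mathcal{A}$ for the filtration by height of weights embeds in a
hull $\bigoplus_\lambda\mathcal{A}^U_\lambda\otimes H^0(\lambda)$, which is an algebra with the same
$U$-invariants. Here $H^0(\lambda)$ is the dual Weyl module. If $\mathcal{A}$ is a domain, so is the
hull.
\end{enumerate}

\subsection{Graded rings and the barycenter}

\begin{lem}\label{lem_newton}
For $0\neq f\in R_m$, $m>0$, there is a finite set $\mathcal{N}(f)$ of rational points of
$m\Delta^+\times\{m\}$ such that $w(f)=\min_{\mathcal{N}(f)}w$ for every invariant valuation $w$
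with values in an ordered $\Q$-vector space.
\end{lem}

\begin{proof}
Let $V$ be the span of $Gf$. By (G1), $(\bigoplus_iV^i)^U$ is generated by finitely many
eigenvectors $f_l\in V^{i_l}$, with weights $\lambda_l$ and $i_l>0$. Put
$\mathcal{N}(f)=\{\lambda_l/i_l\}$. By invariance, $w(f_l)\geq i_lw(f)$. If all these inequalities
were strict, a homogeneous integral equation for $f$, given by (G3), would yield $w(f^s)>sw(f)$ for
some $s$.
\end{proof}

In particular,
\begin{equation}\label{eq_lip}
\|w-w'\|\leq\max_{\Delta^+}|w-w'| .
\end{equation}
Moreover $w\mapsto W(w;R_m)$ is concave. Indeed, let $N=\dim R_m$. Then $W(w;R_m)$ is the value of
the valuation $w^{\otimes N}$ on a non-zero alternating tensor in $R_m^{\otimes N}$, and the same
proof applies to the action of $\hat G^N$ on $R^{\otimes N}$.

The formula of Lemma~\ref{lem_newton} also defines a real valuation for every $w\in\hV$. Call $w$
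\emph{generic} if it is interior to $\hV$ and injective on $\hM_\Q$. It then defines a total order
on $\hM_\Q$. Let $\mathfrak{O}$ be the closure of the set of these orders for pointwise convergence.
It is compact. An order in $\mathfrak{O}$ defines an invariant valuation $\nu(f)=\min\mathcal{N}(f)$
with values in $\hM_\Q$, because each instance of the axioms involves finitely many comparisons. We
identify the order with $\nu$.

\begin{lem}\label{lem_fg}
Let $w$ be a rational point of $\hV$ or an element of $\mathfrak{O}$. Then $\gr_wR$ is finitely
generated. Its $U$-invariants are multiplicity free, with the same cone of weights as $R^U$. An
eigenvector of weight $\lambda$ has $w$-degree $w(\lambda)$.
\end{lem}

\begin{proof}
Let $\bar f\in\gr_wR$ be a homogeneous eigenvector, and let $V$ be the span of $Gf$. Apply (G2) to
the map from $\bigoplus V^i$ onto its image in $\gr_wR$. A power of $\bar f$ is then the class of an
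eigenvector of $R$. So the weight of $\bar f$ lies in the cone over $\Delta^+$ and determines its
degree. Two such vectors of the same weight have proportional powers, so they are proportional.

The characters of $T\times\Gm$ in this cone form a monoid that is finite over the weight monoid of
$R$. Hence $(\gr_wR)^U$ is finite over $R^U$, and (G1) applies.
\end{proof}

\begin{lem}\label{lem_bar}
For rational $w\in\hV$, we have $S(w)=w(\bary)$. Moreover $n=\dim\Delta^++|\Phi_{Q^u}|$.
\end{lem}

\begin{proof}
Apply (G4) to $\gr_wR$, treating the $w$-degree as the weight of one more central $\Gm$. By (G1) and
(G3), the hull is a finite extension of a domain with the same graded dimensions as $\gr_wR$. So the
hull contains a free graded submodule with torsion quotient. Consequently, the limit distribution of
the $T_0$-weight and the $w$-degree, divided by $m$, is the same for $\gr_wR$ and for the hull.

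On the summand $H^0(\lambda)$, these are $\lambda|_{T_0}$ and $w(\lambda)$. By Weyl's formula, the
leading term of $\dim H^0(\lambda)$ is proportional to
$\prod_{\Phi_{Q^u}}\langle\lambda,\alpha^\vee\rangle$. The weights of degree $m$, divided by $m$,
equidistribute in $\Delta^+$. Both assertions follow.
\end{proof}

\subsection{Horospherical degenerations}
\label{sec_horo}

We call the rings $\gr_\nu R$, for $\nu\in\mathfrak{O}$, the \emph{horospherical degenerations}. The
grading of $\gr_\nu R$ is a faithful action of a torus $\mathbb{S}$ commuting with $\hat G$. By
Lemma~\ref{lem_fg}, $\Spec\gr_\nu R$ has an open $\hat G$-orbit $O$, and the $\mathbb{S}$-weight of a
$B\times\Gm$-eigenfunction equals its $B\times\Gm$-weight.

The torus acts freely on $O$, and the spherical homogeneous space $O/\mathbb{S}$ has rank zero. It is
therefore complete, so $O/\mathbb{S}=G/P_\nu$ for a subgroup scheme $P_\nu\supset B^-$. The weights of
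$R$ are characters of $P_\nu$. With the dimension formula of Lemma~\ref{lem_bar}, this shows that
$(P_\nu)_{\mathrm{red}}$ is opposite to $Q$.

The open cell of $G/P_\nu$ is the quotient of $Q^u$ by a $T$-stable infinitesimal subgroup. Filtering
$Q^u$ by normal subgroups, we see that its tangent weights are $p^{n_\alpha}\alpha$ for
$\alpha\in\Phi_{Q^u}$ (compare \cite{Wen93,HL93}). We write $\lambda_\nu$ for their sum. The field
$k(G/P_\nu)$ is the residue field of $\nu$, so $\lambda_\nu$ depends only on $\nu$ and on the open
orbit of $X$. By definition, $\Pi$ is the convex hull of the $\lambda_\nu$.

\begin{prop}\label{prop_A}
The set of weights $\lambda_\nu$ is finite, and $A(w)=\max_\Pi w$ for every rational $w\in\hV$.
\end{prop}

\begin{proof}
Fix $\nu\in\mathfrak{O}$. We begin with the usual argument for Khovanskii bases (see \cite{KM19}).
Choose $M$ such that $\gr_\nu R$ and $R^U$ are generated in degrees at most $M$. Let $(f_l)$ be a
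homogeneous basis of $\bigoplus_{1\leq m\leq M}R_m$ adapted to $\nu$. Take finitely many homogeneous
generators of the relations among the classes $\bar f_l$. Each lifts to a relation among the $f_l$, by
adding monomials of strictly larger $\nu$-value.

Let $\sigma_\nu\subset\hV$ be the set of $w$ that satisfy these finitely many strict inequalities and
that order the $\nu(f_l)$ as $\nu$ does. The same inequalities define a neighborhood of $\nu$ in
$\mathfrak{O}$. In particular, $\sigma_\nu$ has non-empty interior.

For rational $w\in\sigma_\nu$, filter $R$ by giving $f_l$ the weight $w(\nu(f_l))$. The graded ring is a
quotient of $\gr_\nu R$ with the same Hilbert function, so it equals $\gr_\nu R$. The filtration is thus a
valuation. It is invariant, being generated by $G$-stable flags, and it agrees with $w$ on $R^U$. Hence it
is $w$, and $\gr_wR\simeq\gr_\nu R$ equivariantly.

We may assume that $w$ is integer-valued. On the Rees degeneration of $w$, the form $t^{-A(w)}\Omega$
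generates the relative canonical sheaf at the generic point of the central fiber. Its restriction is a
non-zero $G$-invariant top form $\Omega_0$ on $O$, of degree one and $w$-degree $A(w)$. Such a form is
unique up to a scalar. So it is an $\mathbb{S}$-eigenvector, of some weight $\mu$, and $A(w)=w(\mu)$.

Let $\Omega_1$ be the product of a volume form on the open cell of $G/P_\nu$ with the invariant form on the
fibers of $O\to G/P_\nu$. It is $\mathbb{S}$-invariant and has $B$-weight $-\lambda_\nu$. The eigenfunction
$\Omega_0/\Omega_1$ has $\mathbb{S}$-weight $\mu$ and $B\times\Gm$-weight $(\lambda_\nu,1)$. These are equal,
so
\[
A(w)=w(\lambda_\nu)\qquad\text{for rational }w\in\sigma_\nu .
\]

By compactness of $\mathfrak{O}$, finitely many cones $\sigma_\nu$ contain all generic points. Their closures
cover $\hV$. Any other $\sigma_{\nu'}$ meets one of them in a set with non-empty interior, so there are
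finitely many weights $\lambda_\nu$.

Take $T_0=\{1\}$. Proposition~\ref{prop_DF}(1) gives
\[
A(w)=S(w)+\lim_{m=i!\to\infty}2m\bigl(S(w)-S_m(w)\bigr).
\]
Here $S$ is linear and $S_m$ is concave. Moreover $S_m$ is linear on each $\sigma_\nu$, hence on its closure by
\eqref{eq_lip}. So $A$ is convex, and linear on each $\overline{\sigma_\nu}$. It is therefore the maximum of its
linear pieces.
\end{proof}

Theorem~C follows from Lemmas~\ref{lem_fg} and \ref{lem_bar} and Proposition~\ref{prop_A}.

\subsection{Equivariant automorphisms}

In positive characteristic, the linear part of the valuation cone need not come from automorphisms. The log
discrepancy detects when it does.

\begin{prop}\label{prop_prod}
A rational $w\in\hV$ is induced by a rational one parameter subgroup commuting with $G$ if and only if
$-w\in\hV$ and $A(w)+A(-w)=0$.
\end{prop}

\begin{proof}
Necessity is clear. For the converse, scale so that $w$ and the valuation $w^-$ attached to $-w$ are
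integer-valued. By Lemma~\ref{lem_newton}, $w(f)+w^-(f)\leq0$ for $f\neq0$. So the spaces
$\{w\geq a,\ w^-\geq-a\}$ are in direct sum. Their sum $R'$ is a $G$-stable subalgebra, graded by $a$, that
contains $R^U$. By (G3), $R$ is finite over $R'$.

Proposition~\ref{prop_DF}(1) and the linearity of $S$ give $W(w;R_m)+W(w^-;R_m)=O(m^{n-1})$ for divisible $m$.
In a basis adapted to both filtrations, all but $O(m^{n-1})$ vectors therefore lie in $R'$. Also $R'$ has
elements of coprime degrees. Hence $R'$ and $R$ have the same fraction field, and $R$ is the normalization of
$R'$. The grading by $a$ extends to $R$ and commutes with $G$. It induces $w$, because it does so on $R^U$.
\end{proof}

\subsection{Characteristic at least five}

The next lemma is close in spirit to the classification of parabolic subgroup schemes \cite{Wen93,HL93}.
Subgroup schemes containing $U$ have also been studied by Maccan and Terpereau. We give a direct proof of what
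we need.

\begin{lem}\label{lem_norm}
If $p\geq5$, every subgroup scheme $H\subset G$ containing $U$ is normalized by $T$.
\end{lem}

\begin{proof}
Let $e_\alpha,f_\alpha,h_\alpha$ be Chevalley vectors. Since $p\geq5$, the structure constants of the root
vectors and the determinants of the Cartan matrices of rank at most two are non-zero in $k$. Let $P\supset B$
be the parabolic subgroup attached to the simple roots $\alpha$ with $f_\alpha\in\mathfrak{h}$. Then
$\mathfrak{h}$ contains all root spaces of $\mathfrak{p}$.

We claim that $\mathfrak{h}\subset\mathfrak{p}$. Otherwise its image in $\mathfrak{g}/\mathfrak{p}$ contains a
non-zero vector killed by $\mathfrak{u}$. Such a vector is a combination of the $f_\alpha$ with $\alpha$
simple. So $\mathfrak{h}$ contains an element $y+\sum c_\alpha f_\alpha$, with $y\in\mathfrak{t}$, where the
sum is non-zero and runs over simple roots with $f_\alpha\notin\mathfrak{h}$. Bracketing with $e_\alpha$ shows
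that $h_\alpha\in\mathfrak{h}$ whenever $c_\alpha\neq0$. These $h_\alpha$ act on the corresponding $f_\alpha$
through distinct non-zero characters. So these $f_\alpha$ lie in $\mathfrak{h}$, a contradiction.

The normalizer scheme of $\mathfrak{h}$ contains $P$. If $f_\alpha$ normalizes $\mathfrak{h}$, then
$[f_\alpha,[e_\alpha,f_\alpha]]=2f_\alpha$ lies in $\mathfrak{h}$. By the claim, applied to the normalizer, its
Lie algebra is $\mathfrak{p}$. So it equals $P$, and $H\subset P$.

If $P\neq G$, pass to $P/P^u$ and use induction on $\dim G$. If $P=G$, then $H$ contains the normal subgroup of
height one with Lie algebra $[\mathfrak{g},\mathfrak{g}]$. Pass to the quotient and repeat. If this case occurs
forever, then $H$ contains all Frobenius kernels of all root subgroups. It then contains $[G,G]$ and is normal.
\end{proof}

\begin{prop}\label{prop_point}
If $p\geq5$, then $\Pi$ is a point.
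\end{prop}

\begin{proof}
Let $w$ be a rational interior point of $\hV$, and let $\mathcal{A}=\gr_wR$. For a rational linear form $l$ on
$\hM$, the right derivative of $(w+\varepsilon l)(f)$ at $\varepsilon=0$ defines an invariant valuation $l'$ of
$\mathcal{A}$. Its value on an eigenvector of weight $\lambda$ is $l(\lambda)$.

The spaces $\{f:l'(f)\geq l(\lambda)\text{ for all }l\}$ are in direct sum. They form a $G$-stable subalgebra
$\mathcal{A}'\supset\mathcal{A}^U$ graded by $\lambda$. As in Section~\ref{sec_horo}, the open orbit of
$\Spec\mathcal{A}'$ is a torus bundle over a complete homogeneous space, so it contains a point fixed by $U^-$.
By (G3), $\mathcal{A}$ is finite over $\mathcal{A}'$. Hence the open orbit of $\Spec\mathcal{A}$ is
$O'=\hat G/H$ with $H\supset U^-$. By Lemma~\ref{lem_norm}, $T\times\Gm$ acts on $O'$ on the right.

Let $\nu\in\mathfrak{O}$ refine $w$, meaning that $\mu$ is positive for $\nu$ whenever $w(\mu)>0$. Then $\nu$
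induces an invariant valuation of $\mathcal{A}$ with graded ring $\gr_\nu R$. On $B$-eigenfunctions it agrees
with the $\nu$-lowest weight for the right torus action. By the proof of Lemma~\ref{lem_newton}, the two
valuations are equal. So $k(G/P_\nu)=k(O')^{T\times\Gm}$, and $\lambda_\nu$ is the same for all $\nu$ refining
$w$.

Every limit of orders of generic points tending to $w$ refines $w$. So all linear pieces of $A$ adjacent to $w$
coincide. The pieces meet along rational walls and the interior of $\hV$ is connected. Hence $A$ is linear, and
all the $\lambda_\nu$ are equal.
\end{proof}

\section{The criterion}
\label{sec_crit}

\subsection{Proof of Theorem A}

The elements of $\hV$ are the affine functions that are bounded above on $\Pi+\Xi$. By Theorem~C,
\[
\beta(w)=\sup_{\Pi+\Xi}w-w(\bary).
\]
So $X$ is equivariantly $g$-K-semistable if and only if $\bary\in\Pi+\Xi$. The first paragraph of the proof of
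Theorem~B uses only $\beta(w_j)\geq0$ to obtain $\beta(v)\geq0$. This proves (1).

Suppose that $X$ is equivariantly $g$-K-polystable. Cover $\hV$ by finitely many rational polyhedral cones on
which $\beta$ is linear, and fix rational generators for each. Write a rational $w$ as $\sum a_iw_i$, with
$a_i\in\Q_{\geq0}$, in terms of the generators of one cone. Let $\xi$ be the sum of the terms with
$\beta(w_i)=0$. Then $\beta(\xi)=0$, so $\xi$ is a product valuation. By \eqref{eq_lip},
$\beta(w)\geq c\|w-\xi\|$, with $c>0$ independent of $w$. Theorem~B applies, and this proves (2).

For (3), we may assume that $\bary\in\Pi+\Xi$. The cone $\{\beta=0\}\subset\hV$ is the normal cone of the rational
polyhedron $\Pi+\Xi$ at $\bary$. It is a linear space exactly when $\bary$ is in the relative interior. By
Proposition~\ref{prop_prod}, this holds exactly when all its rational points are induced by one parameter
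subgroups commuting with $G$.

In view of (2), it remains to see that every invariant product valuation $\xi$ lies in this cone. Conjugating in
the stabilizer of $\xi$, we may assume that its one parameter subgroup commutes with $T_0$. The inverse subgroup
gives a $T_0$-invariant valuation with opposite $\beta$-invariant. So $\beta(\xi)=0$ by (1). This proves (3). The
last assertion of the theorem is Proposition~\ref{prop_point}.

Finally, let $T_0=\{1\}$. By Proposition~\ref{prop_DF}(2), our notions imply Donaldson's. By Lemma~\ref{lem_fg}
and Proposition~\ref{prop_DF}(1), Donaldson's notions imply the equivariant ones. So all three agree. \qed

\subsection{Examples}

\subsubsection{Homogeneous and toric varieties}

If $X$ is homogeneous, then $\Delta^+$ and $\Pi+\Xi$ are the same point. If $G$ is a torus, then $\Pi+\Xi=\{0\}$.

\begin{cor}
Every homogeneous Fano variety $G/P$ is K-polystable, whether or not $P$ is reduced. A toric $\Q$-Fano variety is
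K-polystable if and only if the barycenter of its polytope is the origin.
\end{cor}

For instance, let $r\geq p$. The hypersurface $\sum x_iy_i^p=0$ in $\mathbb{P}^r\times\mathbb{P}^r$ is homogeneous
under $\mathrm{SL}_{r+1}$, with $-K_X=\mathcal{O}(r,r+1-p)$, so it is K-polystable. Its moment polytope is the point
$rp\,\omega_1+(r+1-p)\omega_r$, whereas $2\rho_Q=r\omega_1+r\omega_r$. Thus the complex criterion gives the wrong
answer in every positive characteristic. The corollary also covers the homogeneous Fano varieties of \cite{Tot19},
on which Kodaira vanishing fails.

\subsubsection{Large characteristic}

Let $\rho^\vee$ be half the sum of the positive coroots.

\begin{cor}
If $p\geq5$ and $p-1>\max_{\lambda\in\Delta^+}\langle\lambda-2\rho_Q,\rho^\vee\rangle$, then Theorem~A holds with
$\Pi=\{2\rho_Q\}$.
\end{cor}

\begin{proof}
Write $\Pi=\{\lambda_P\}$. The affine function $w=\max_{\Delta^+}\rho^\vee-\rho^\vee$ lies in $\hV$ and is
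non-negative on $R$. So $w(\lambda_P)=A(w)\geq0$. If some $n_\alpha$ were positive, we would have
$\langle\lambda_P-2\rho_Q,\rho^\vee\rangle\geq p-1$, and hence $w(\lambda_P)<0$.
\end{proof}

\subsubsection{The projective plane in characteristic two}

Let $p=2$. Let $\mathrm{SL}_2$, with positive root $\alpha$, act on $\mathbb{P}^2=\operatorname{Proj}k[x,y,z]$, where
$x,y,z$ transform as the binary forms $u^2,uv,v^2$. The action preserves $f=y^2+xz$ and the point $o=\{x=z=0\}$. We
have $k[x,y,z]^U=k[x,f]$, and $x$ has weight $\alpha$. So $\Delta^+=[0,3\alpha]$, and the barycenter for $g=1$ is
$2\alpha$.

The valuations $\ord_f$ and $\ord_o$ are the functions $a\alpha\mapsto(3-a)/2$ and $a\alpha\mapsto a$. Their slopes
have opposite signs, so $\Xi=\{0\}$. Their log discrepancies are $1$ and $2$, so
\[
\Pi=[\alpha,2\alpha].
\]
Thus $\Pi$ is not a point. The plane is K-polystable, being homogeneous under $\mathrm{PGL}_3$, and yet the barycenter
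is an endpoint of $\Pi$. In agreement with Theorem~A(3), $\ord_o$ is an invariant product valuation that is induced by
no one parameter subgroup commuting with $\mathrm{SL}_2$.

\begin{thebibliography}{BMRT13}

\bibitem[BMRT13]{BMRT13} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform
$S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BC11]{BC11} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147
(2011).

\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat-Heckman
measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem[DS16]{DS16} V. Datar and G. Sz\'ekelyhidi, \emph{K\"ahler-Einstein metrics along the smooth continuity
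method}, Geom. Funct. Anal. 26 (2016).

\bibitem[Del20]{Del20} T. Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53
(2020).

\bibitem[Del23]{Del23} T. Delcroix, \emph{Uniform K-stability of polarized spherical varieties}, with an appendix by
Y. Odaka, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem[Dri02]{Dri02} V. Drinfeld, \emph{On the Grinberg-Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[ELM04]{ELM04} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math.
140 (2004).

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine
Angew. Math. 751 (2019).

\bibitem[Gol20]{Gol20} A. Golota, \emph{Delta-invariants for Fano varieties with large automorphism groups},
arXiv:1907.06261.

\bibitem[Gro97]{Gro97} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math.
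1673, Springer, 1997.

\bibitem[HL93]{HL93} W. Haboush and N. Lauritzen, \emph{Varieties of unseparated flags}, Contemp. Math. 153 (1993).

\bibitem[HO22]{HO} M. Hattori and Y. Odaka, \emph{Minimization of Arakelov K-energy for many cases}, arXiv:2211.03415.

\bibitem[KM19]{KM19} K. Kaveh and C. Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry},
SIAM J. Appl. Algebra Geom. 3 (2019).

\bibitem[Kno91]{Kno91} F. Knop, \emph{The Luna-Vust theory of spherical embeddings}, Proceedings of the Hyderabad
Conference on Algebraic Groups, Manoj Prakashan, 1991.

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant
K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[LLW22]{LLW} Y. Li, Z. Li and F. Wang, \emph{Weighted K-stability of $\Q$-Fano spherical varieties}, preprint,
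2022.

\bibitem[Mor79]{Mor79} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem[Pat14]{Pat14} Zs. Patakfalvi, \emph{Semi-positivity in positive characteristics}, Ann. Sci. \'Ec. Norm.
Sup\'er. 47 (2014).

\bibitem[Tot19]{Tot19} B. Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities
that are not Cohen-Macaulay}, J. Algebraic Geom. 28 (2019).

\bibitem[Wen93]{Wen93} C. Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic
group over an algebraically closed field}, Trans. Amer. Math. Soc. 337 (1993).

\bibitem[Zhe26]{Zhe26} R. Zheng, \emph{K-stability of $\Q$-Fano spherical varieties via compatible divisors},
arXiv:2601.00054.

\bibitem[Zhu17]{Zhu17} Z. Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. 287 (2017).

\bibitem[Zhua21]{Zhuang21} Z. Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. 226
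(2021).

\end{thebibliography}

\end{document}
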